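\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Prob}{{\cal P}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{\large\bf Why the uncertainty-focusing bound does not need block codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sahai's uncertainty-focusing bound limits how fast the probability of bit error can fall with end-to-end delay on a discrete memoryless channel (DMC) with noiseless feedback. Its known proof converts a streaming code into a family of block codes and invokes Haroutunian's converse for each of them. This paper gives a direct proof that uses only the definition of the Gallager function and the power-mean inequality.

The proof also gives more. It yields an explicit bound at every delay, and it establishes the parametric form of the bound for every DMC, symmetric or not. Sahai's achievability theorems are then recovered from one exponential-moment estimate for a queue. Together these results identify the tradeoff between rate and delay exponent for every DMC with positive zero-error capacity.
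\end{abstract}

\section{Introduction}

When bits are produced steadily and each must be delivered within a fixed time, delay is the price paid for reliability. Sahai \cite{Sahai} showed that feedback can lower this price dramatically, even on channels where it does nothing for the high-rate exponents of block codes. His main theorem, the uncertainty-focusing bound \cite[Theorem 3.2]{Sahai}, says how far the improvement can go.

The bound reflects a simple conflict. As long as no deadline has been missed, the receiver can be uncertain only about the most recent bits. Yet a suitable measure of its uncertainty grows geometrically, whatever the encoder does. The excess can be removed only by decoding errors, so errors cannot be too rare. This paper turns that observation into a proof.

The idea is first illustrated on the binary erasure channel (BEC). Section~\ref{sec:background} reviews earlier work and Section~\ref{sec:results} states the results. Section~\ref{sec:converse} contains the new proof of the bound. Sections~\ref{sec:bec} and~\ref{sec:general} give short analyses of Sahai's codes, and the Appendix relates the different formulas for the bound.

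\subsection{The idea on the BEC}

Let the erasure probability be $\beta<\frac12$, let one bit arrive every two channel uses, and repeat each bit until it gets through. If $Q$ bits are waiting, the receiver faces $2^Q$ equally likely possibilities. Consider the moment $\Ex[2^{\rho Q}]$. An arrival multiplies it by $2^\rho$, and a channel use multiplies it by at least $\beta+(1-\beta)2^{-\rho}$. The net effect is geometric growth once $2^{\rho/2}>(1-\beta)/\beta$.

Now count only the histories in which no bit has waited longer than $d$. On these $Q$ is at most about $d/2$, so the restricted moment stays bounded. Its growth must be cancelled by the histories that drop out. If they drop out with probability $\epsilon$ per step, they remove about $\epsilon 2^{\rho d/2}$. So $\epsilon$ must be at least of order $2^{-\rho d/2}$, which points to the exponent $\ln\frac{1-\beta}{\beta}$ found in \cite{Sahai}.

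An arbitrary code on an arbitrary channel has no queue. All that is needed, however, is a substitute for $\Ex[2^{\rho Q}]$.

\section{Background}\label{sec:background}

\subsection{Bounds obtained from block codes}

Let the DMC have transition probabilities $p_{y|x}$ and capacity $C>0$ nats. Throughout, $s=1/(1+\rho)$. The Gallager function is
\begin{equation}\label{eq:E0}
E_0(\rho,q)=-\ln\sum_y\Big(\sum_x q_x\,p_{y|x}^{\,s}\Big)^{1+\rho},
\qquad E_0(\rho)=\max_q E_0(\rho,q),
\end{equation}
where $q$ is an input distribution. For fixed $q$ it is nondecreasing and concave in $\rho\ge0$. The ratio $E_0(\rho)/\rho$ is continuous and nonincreasing, with limit $C$ at zero \cite{Gallager}. The Haroutunian and sphere-packing exponents are
\[
E^+(R)=\min_{G:\,C(G)\le R}\ \max_x D(g_{\cdot|x}\|p_{\cdot|x}),
\qquad E_{sp}(R)=\sup_{\rho\ge0}\,[E_0(\rho)-\rho R],
\]
where $G$ is a test channel with capacity $C(G)$. It is standard that $E^+\ge E_{sp}$, with equality for output-symmetric channels \cite{CK,Haroutunian}. These facts are used here only to compare formulas.

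Haroutunian \cite{Haroutunian} proved that $E^+$ bounds the exponent of block codes with feedback, by combining a converse for the test channel with a change of measure. Adapting an argument of Viterbi \cite{Viterbi}, Sahai cuts a delay-$d$ code off at length $d/(1-\lambda)$ and applies that theorem to get the bound
\begin{equation}\label{eq:Ea}
E_a(R)=\inf_{0\le\lambda<1}\frac{E^+(\lambda R)}{1-\lambda}.
\end{equation}
For symmetric channels, he then optimizes over $\lambda$ to reach the curve
\begin{equation}\label{eq:curve}
E_{a,s}(R)=E_0(\eta),\qquad R=E_0(\eta)/\eta,\qquad \eta>0.
\end{equation}
The reduction is brief because the block converse does the work. The source-coding analog \cite{ChangSahai} follows the same route. One can now replace $E^+$ by $E_{sp}$ in (\ref{eq:Ea}) using the sphere-packing bound with feedback of Augustin and Nakibo\u{g}lu \cite{Nakiboglu}, but that is a considerably harder theorem.

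\subsection{Measures of uncertainty}

The substitute for $\Ex[2^{\rho Q}]$ is an exponential of Arimoto's conditional R\'enyi entropy \cite{Arimoto}, which Ar{\i}kan \cite{Arikan} connected to guessing. The closest earlier argument is that of Bunte and Lapidoth \cite{BL}. They bound this quantity for block codes to show that feedback does not raise the cutoff rate, and Lemma~\ref{lem:growth} is a one-step streaming version of their estimate. Recursions for an uncertainty measure also drive converses in control \cite{NairEvans} and in variable-length coding \cite{Yavas}. The step contributed here is to restrict the quantity to the event that no error has yet occurred and to take its supremum over time.

\section{Main results and an example}\label{sec:results}

The message bits $B_1,B_2,\ldots$ are independent and fair. The rate is $R>0$ nats, or $R'=R/\ln2$ bits, per channel use. By time $t$ the encoder has $k_t=\lfloor R't\rfloor$ bits, with $k_t=0$ for $t<0$. All randomness in the code is collected in a variable $W$, known at both ends and independent of the bits and the channel noise.

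\begin{definition}
In a {\em rate-$R$ delay-$d$ code with feedback}, the input $X_t$ is a function of $(W,B_1^{k_t},Y_1^{t-1})$, and the estimate $\widehat B_i$ is a function of $W$ and $Y_1^{\lceil i/R'\rceil+d}$. Thus the first $k_{t-d}$ bits are due by time $t$. The error probability of the code is $\epsilon=\sup_i\Prob(\widehat B_i\ne B_i)$.
\end{definition}

\begin{definition}
The exponent $\alpha$ is {\em achievable} at rate $R$ if some sequence of rate-$R$ codes with $d\to\infty$ has $\liminf(-\ln\epsilon)/d\ge\alpha$. It is achievable in the {\em anytime} sense if one encoder serves for all sufficiently large delays.
\end{definition}

\subsection{Main results}

Since $E_0(\rho)/\rho$ is continuous and nonincreasing, the curve (\ref{eq:curve}) can be written as
\begin{equation}\label{eq:Eas}
E_{a,s}(R)=\inf\{\rho R:\ \rho>0,\ E_0(\rho)<\rho R\}.
\end{equation}
This is taken as the definition at all rates, with $\inf\emptyset=\infty$. Let $V=-\partial_\rho^2E_0(0,q)\ge0$ for a fixed capacity-achieving $q$.

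\begin{theorem}[Uncertainty-focusing bound]\label{thm:main}
For any DMC, let $\rho>0$ satisfy $E_0(\rho)<\rho R$, and put
$m=\big\lceil\frac{(1+2\rho)\ln2}{\rho R-E_0(\rho)}\big\rceil$.
Every rate-$R$ delay-$d$ code with feedback has
\begin{equation}\label{eq:main}
\epsilon\ \ge\ \frac{e^{-\rho R(d+m)}}{2^\rho\,(R'm+1)}.
\end{equation}
Hence no exponent above $E_{a,s}(R)$ is achievable. Furthermore:
\begin{itemize}
\item[(a)] $E_{a,s}(R)\le E_a(R)$, so no exponent above $E_a(R)$ is achievable.
\item[(b)] The two are equal if $E^+=E_{sp}$ and $E_0$ is concave, and in particular for output-symmetric channels.
\item[(c)] The curve (\ref{eq:curve}) descends to $(C,0)$ with a slope of magnitude at least $2C/V$, read as infinite if $V=0$.
\end{itemize}
\end{theorem}

In \cite{Sahai}, $E_{a,s}$ is asserted to be a bound only when $E^+=E_{sp}$. Here it is a bound with no hypothesis on the channel. Concavity enters only in the identity (b) between two formulas. It is not listed in the statement in \cite{Sahai}, but the proof there uses it, and Section~\ref{sec:example} shows that the identity can fail without it.

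The next three theorems are Sahai's achievability results \cite[Theorems 3.3--3.5]{Sahai}.

\begin{theorem}\label{thm:bec}
On the BEC with erasure probability $\beta\in(0,1)$ and feedback, an exponent $0<\alpha<-\ln\beta$ is achievable in the anytime sense whenever
\begin{equation}\label{eq:bec}
R'<\frac{\alpha}{\alpha+\ln\frac{1-\beta}{1-\beta e^\alpha}}.
\end{equation}
The boundary of this region is the curve (\ref{eq:curve}).
\end{theorem}

\begin{theorem}\label{thm:zero}
Suppose the DMC has positive feedback zero-error capacity, or is accompanied by an error-free forward link of any positive rate. If $\max(\alpha,\rho R)<E_0(\rho)$ for some $\rho>0$, then $\alpha$ is achievable at rate $R$ in the anytime sense, even if the feedback arrives a fixed $\phi$ steps late.
\end{theorem}

\begin{theorem}\label{thm:generic}
For any DMC with feedback, let $E'(\rho)=\big(1/E_0(\rho)+1/E_0(1)\big)^{-1}$. If $\max(\alpha,\rho R)<E'(\rho)$ for some $\rho>0$, then $\alpha$ is achievable at rate $R$ in the anytime sense. The curve $(E'(\rho)/\rho,E'(\rho))$ descends to $(C,0)$ with a slope of magnitude at least $E_0(1)/\big(C+\frac{VE_0(1)}{2C}\big)$.
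\end{theorem}

Theorem~\ref{thm:zero} covers the whole interior of the region $0\le\alpha\le E_{a,s}(R)$. Indeed, at an interior point one can choose $R_1>R$ and $\rho$ with $\alpha<\rho R_1<E_{a,s}(R_1)$, and then $E_0(\rho)\ge\rho R_1$ by (\ref{eq:Eas}). So (\ref{eq:curve}) is the exact boundary of the achievable region for every DMC with positive zero-error capacity.

The separate bound for codes without feedback in \cite{Sahai}, and the low-rate numerical estimate of (\ref{eq:bec}) given there, are not revisited.

\subsection{An example separating the two formulas}\label{sec:example}

Start with the four-letter symmetric channel whose rows are the cyclic shifts of $(0.97,0.01,0.01,0.01)$, and mark its exponents with a bar. Its capacity exceeds $\ln2$, and $\bar E_0\le\ln25$ because every entry is at least $0.01$. Add two inputs with rows $(\frac12,\frac12,0,0)$ and $(0,0,\frac12,\frac12)$. By convexity,
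\[
e^{-E_0(\rho,q)}\ge4^{-\rho}\Big(\min_x\sum_yp_{y|x}^{\,s}\Big)^{1+\rho},
\]
with equality when $q$ is uniform on the family of rows, old or new, that attains the minimum. Hence $E_0(\rho)=\max(\rho\ln2,\bar E_0(\rho))$.

It follows that $E_{sp}(r)$ is infinite for $r<\ln2$ and equals $\bar E_{sp}(r)$ otherwise. Also $E^+=E_{sp}$. To see this for $r\ge\ln2$, keep the two new rows and replace the old ones by their optimal symmetric test channel. Every row is then within divergence $r$ of the uniform distribution, so the capacity is at most $r$. For $R>\ln2$ we therefore have
\[
E_{a,s}(R)\le\ln25,\qquad E_a(R)\ge\frac{\bar E_{sp}(R)}{1-(\ln2)/R},
\]
and the last expression diverges as $R\downarrow\ln2$. Thus Theorem~\ref{thm:main} can be strictly stronger than (\ref{eq:Ea}), even with $E_{sp}$ in place of $E^+$.

\section{Upper-bounding the fixed-delay reliability directly}\label{sec:converse}

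This section proves (\ref{eq:main}). The only tool is the power-mean inequality for nonnegative numbers,
\begin{equation}\label{eq:power}
(a_1+\cdots+a_L)^{1+\rho}\le L^\rho\,\big(a_1^{1+\rho}+\cdots+a_L^{1+\rho}\big).
\end{equation}

\subsection{Uncertainty must grow}

Fix a code. An event $A$ is {\em determined at time $t$} if it depends only on $(W,B_1^{k_t},Y_1^t)$. For such an event, define
\[
\Phi_t(A)=\Ex\sum_{y}\Big(\sum_{b}\Prob\big(A,\ B_1^{k_t}=b,\ Y_1^t=y\ \big|\ W\big)^{s}\Big)^{1+\rho},
\]
where the expectation is over $W$. In the BEC example, $\Phi_t$ of the sure event is exactly $\Ex[2^{\rho Q}]$.

\begin{lemma}\label{lem:growth}
If $A$ is determined at time $t-1$, then
$\Phi_t(A)\ge2^{\rho(k_t-k_{t-1})}\,e^{-E_0(\rho)}\,\Phi_{t-1}(A)$.
\end{lemma}

{\em Proof:} Fix $W$ and the past outputs $y$. Give each string $b$ of length $k_t$ the weight
\[
w(b)=\Prob\big(A,\ B_1^{k_t}=b,\ Y_1^{t-1}=y\ \big|\ W\big)^s,
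\]
and let $U_y=\sum_bw(b)$. The $\Delta=k_t-k_{t-1}$ new bits are fair and independent of the past. They split each term of the inner sum of $\Phi_{t-1}(A)$ into $2^\Delta$ terms, each $2^{-s\Delta}$ times as large. Since $(1-s)(1+\rho)=\rho$,
\[
\Ex\sum_yU_y^{1+\rho}=2^{\rho\Delta}\,\Phi_{t-1}(A).
\]
Let $x(b)$ be the letter that the encoder now sends if its bits are $b$. Let $q_x$ be the fraction of $U_y$ carried by the strings with $x(b)=x$, taking any $q$ if $U_y=0$. A new output $z$ multiplies $w(b)$ by $p_{z|x(b)}^{\,s}$. By (\ref{eq:E0}), the extensions of $y$ therefore contribute
\[
\sum_z\Big(\sum_bw(b)\,p_{z|x(b)}^{\,s}\Big)^{1+\rho}
=U_y^{1+\rho}e^{-E_0(\rho,q)}\ \ge\ U_y^{1+\rho}e^{-E_0(\rho)}
\]
to $\Phi_t(A)$. Sum over $y$ and average over $W$. \hfill$\Diamond$

\subsection{Only errors can remove it}

Let $A_t$ be the event that all bits due by time $t$ are decoded correctly. It is determined at time $t$. Apply Lemma~\ref{lem:growth} $m$ times. Since $k_{t+m}-k_t\ge R'm-1$, the choice of $m$ gives
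\begin{equation}\label{eq:grow}
\Phi_{t+m}(A_t)\ \ge\ 2^{-\rho}e^{m(\rho R-E_0(\rho))}\,\Phi_t(A_t)\ \ge\ 2^{1+\rho}\,\Phi_t(A_t).
\end{equation}
Split $A_t$ into $A_{t+m}$ and $D_t=A_t\setminus A_{t+m}$. Each inner sum splits in two, so (\ref{eq:power}) with two terms gives
\begin{equation}\label{eq:split}
\Phi_{t+m}(A_t)\ \le\ 2^\rho\big[\Phi_{t+m}(A_{t+m})+\Phi_{t+m}(D_t)\big].
\end{equation}

On $A_t$, the first $k_{t-d}$ bits are fixed by $W$ and the outputs. Hence each inner sum in $\Phi_t(A_t)$ or $\Phi_{t+m}(D_t)$ has at most $2^{k_{t+m}-k_{t-d}}\le L:=2e^{R(d+m)}$ nonzero terms. Also, $D_t$ requires an error in one of the at most $R'm+1$ bits that fall due in these $m$ steps. So (\ref{eq:power}) gives
\begin{equation}\label{eq:count}
\Phi_t(A_t)\le L^\rho,\qquad
\Phi_{t+m}(D_t)\le L^\rho\,\Prob(D_t)\le L^\rho(R'm+1)\,\epsilon.
\end{equation}

Let $S=\sup_{t\ge0}\Phi_t(A_t)$. It is finite by (\ref{eq:count}), and $S\ge\Phi_0(A_0)=1$. Combining (\ref{eq:grow})--(\ref{eq:count}) and taking the supremum over $t$ yields
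\[
2S\ \le\ S+L^\rho(R'm+1)\,\epsilon.
\]
Thus $L^\rho(R'm+1)\epsilon\ge1$, which is (\ref{eq:main}). Because $m$ does not depend on $d$, every achievable exponent is at most $\rho R$. The infimum over the allowed $\rho$ is $E_{a,s}(R)$. Statements (a)--(c) concern only the formulas and are checked in the Appendix. \hfill$\Box$

\subsection{Comments}

The proof uses no test channel, law of large numbers, change of measure or block-coding theorem. The route through Haroutunian's bound must decide in advance how the channel will misbehave and for how long, and must then allow for the encoder's best response. That is where symmetry becomes relevant. Here neither choice is made. Feedback lets $q$ depend on the past outputs, but $E_0(\rho,q)\le E_0(\rho)$ holds separately for each history. The supremum over $t$ takes the place of the optimization over block lengths.

\section{Achievability for erasure channels}\label{sec:bec}

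The codes in this section and the next are Sahai's, up to minor details. His analysis locates the dominant error event for the BEC and then reduces general channels to a low-rate erasure problem. Both steps can be replaced by the following standard estimate, a weak form of Kingman's bound \cite{Kingman}. From here on, $K$ denotes a constant that may change from line to line but never depends on the delay or on the position in the stream.

\begin{lemma}\label{lem:queue}
Jobs $j=1,2,\ldots$ become ready at times $0\le r_j\le j\tau+c$ and have iid service times $T_j$. Their finishing times are $F_j=\max(F_{j-1},r_j)+T_j$, with $F_0=0$. If $\alpha>0$ and $\theta=\Ex e^{\alpha(T_1-\tau)}<1$, then $\Ex e^{\alpha(F_j-j\tau)}\le K$ for all $j$.
\end{lemma}

{\em Proof:} Unrolling the recursion gives
\[
F_j=\max_{i\le j}\,(r_i+T_i+\cdots+T_j)\le(j+1)\tau+c+\max_{i\le j}\sum_{n=i}^j(T_n-\tau).
\]
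Exponentiate and bound the maximum by a sum. This gives $\Ex e^{\alpha(F_j-j\tau)}\le e^{\alpha(\tau+c)}\sum_{n\ge1}\theta^n$. \hfill$\Diamond$

\medskip
{\em Proof of Theorem~\ref{thm:bec}:} Repeat the oldest undelivered bit until it is received. The jobs are bits, with $\tau=1/R'$ and $r_j=\lceil j\tau\rceil-1$. The service times are geometric, so
\[
\Ex e^{\alpha T_1}=\frac{(1-\beta)e^\alpha}{1-\beta e^\alpha},
\]
and $\theta<1$ is exactly (\ref{eq:bec}). By Lemma~\ref{lem:queue} and Markov's inequality, a bit misses its deadline with probability at most $Ke^{-\alpha d}$. The encoder does not depend on $d$. Finally, at $\alpha=E_0(\eta)=-\ln(\beta+(1-\beta)2^{-\eta})$ the displayed moment equals $2^\eta$, so equality in (\ref{eq:bec}) reads $R=E_0(\eta)/\eta$. \hfill$\Box$

\section{Achievability for other channels}\label{sec:general}

\subsection{The scheme}

Fix $\rho>0$, let $q$ attain $E_0(\rho)$, and put $\ell=\lceil\rho\rceil$. Divide time into chunks of $c=u+h$ channel uses. The first $u$ carry data and the last $h$ are reserved for one {\em punctuation} symbol from $\{0,\ldots,\ell\}$. Group the bits into blocks of $\kappa$ and let $\tau=\kappa/R'$. A block has $M=e^{R\tau}$ possible values, and block $j$ is ready at the chunk boundary $r_j=c\lceil j\tau/c\rceil$.

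\begin{enumerate}
\item Each value of each block has its own infinite codeword, drawn iid from $q$ as part of $W$.
\item In each chunk, the encoder sends the next $u$ codeword letters for the oldest ready, unfinished block. If there is none, it sends arbitrary letters and the punctuation is $0$.
\item The $M$ values are ranked by their likelihood given all data outputs for this block, with ties broken by index. If the true value has rank at most $\ell$, the punctuation is that rank and the block is finished. Otherwise the punctuation is $0$.
\end{enumerate}

Let $F_j$ be the end of the chunk in which block $j$ finishes. A decoder that knows the punctuation up to $F_j$ can assign those chunks to their blocks, repeat the ranking, and recover block $j$ exactly. The encoder does not depend on $d$.

\subsection{Analysis of the delay}

The service times $T_j$ are iid, since different blocks use independent codebooks and fresh channel uses. The next lemma is the classical list-decoding bound \cite[Problem 5.20]{Gallager}.

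\begin{lemma}\label{lem:list}
For every integer $n\ge0$, $\Prob(T_1>nc)\le M^\rho e^{-nuE_0(\rho)}$.
\end{lemma}

{\em Proof:} The case $n=0$ is trivial. Otherwise, condition on the first $nu$ letters $\vec x$ of the true codeword and the outputs $\vec y$, imagining that transmission continues this long in any case. The wrong codewords independently match or exceed the true likelihood, each with probability
\[
\pi\le\sum_{\vec x'}q(\vec x')\big(p(\vec y|\vec x')/p(\vec y|\vec x)\big)^s.
\]
The event $T_1>nc$ needs at least $\ell$ of them to do so. This has probability at most $\min\{1,(M\pi)^\ell\}\le(M\pi)^\rho$. Since $1-s\rho=s$, averaging gives
\[
\Ex\pi^\rho\le\sum_{\vec y}\Big(\sum_{\vec x}q(\vec x)\,p(\vec y|\vec x)^s\Big)^{1+\rho}=e^{-nuE_0(\rho)},
\]
as required. \hfill$\Diamond$

\medskip
Suppose now that
\begin{equation}\label{eq:cond}
\rho R<\alpha<\frac uc\,E_0(\rho).
\end{equation}
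Then Lemma~\ref{lem:list} gives
\[
\theta\le e^{-\alpha\tau}\sum_{n\ge0}e^{\alpha c(n+1)}\Prob(T_1>nc)
\le\frac{e^{\alpha c}}{1-e^{\alpha c-uE_0(\rho)}}\;e^{-(\alpha-\rho R)\tau}.
\]
Fix $\kappa$ large enough to make this less than one. A bit of block $j$ has its deadline at some time $t\ge(j-1)\tau+d$, so Lemma~\ref{lem:queue} yields
\begin{equation}\label{eq:moment}
\Ex e^{\alpha(F_j-t)}\le Ke^{-\alpha d}.
\end{equation}

\subsection{Error-free punctuation and delayed feedback}

{\em Proof of Theorem~\ref{thm:zero}:} Increase $\alpha$ if necessary so that $\rho R<\alpha<E_0(\rho)$. A channel with positive feedback zero-error capacity has two inputs with no common output \cite{Shannon}, and so can carry one error-free bit per use. With these inputs or with the side link, some fixed $h$ is long enough to wait $\phi$ steps for the feedback and then deliver the punctuation without error. Choose $u$ large enough for (\ref{eq:cond}). A bit can be wrong only if $F_j>t$, and by (\ref{eq:moment}) this has probability at most $Ke^{-\alpha d}$. \hfill$\Box$

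\subsection{Punctuation over the noisy channel}

{\em Proof of Theorem~\ref{thm:generic}:} Increase $\alpha$ if necessary so that $\rho R<\alpha<E'(\rho)$. Then $\alpha/E_0(\rho)+\alpha/E_0(1)<1$, so there are large $u$ and $h$ satisfying both (\ref{eq:cond}) and
\[
(\ell+1)\,e^{-hE_0(1)}\le e^{-\alpha c}.
\]
Send the punctuation with a random tree code, as in \cite{Forney}. Every finite punctuation string gets an independent label of $h$ letters, drawn iid from the distribution attaining $E_0(1)$. Each chunk ends with the label of the string so far. At a deadline $t$, the decoder uses only the punctuation slots to find the most likely string of length $n=\lfloor t/c\rfloor$. It then decodes as if that string were correct, guessing if this produces no value for the bit.

The true punctuation is independent of the labels and of the noise in the punctuation slots. Condition on it, which fixes $F_j$. At most $(\ell+1)^g$ strings first differ from it at position $n-g+1$. The last $gh$ code letters of each are independent of those sent. By the bound on $\Ex\pi^\rho$ above with $\rho=1$, each such string matches or exceeds the true likelihood with probability at most $e^{-ghE_0(1)}$.

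If $F_j\le t$, an error in block $j$ requires a first difference at a position no later than $F_j/c$, which forces $gc>t-F_j$. The conditional error probability is thus at most
\[
\sum_{g:\ gc>t-F_j}e^{-\alpha cg}\le\frac{e^{\alpha(F_j-t)}}{1-e^{-\alpha c}}.
\]
If $F_j>t$, the right side exceeds one and is still a valid bound. Averaging and using (\ref{eq:moment}) gives $\epsilon\le Ke^{-\alpha d}$. The slope is computed in the Appendix. \hfill$\Box$

\section{Conclusions}

The uncertainty-focusing bound marks the point at which arrivals, worth $\rho R$ per step, outrun the most that the channel can remove, which is $E_0(\rho)$. Tracking this balance on the error-free histories proves the bound for every DMC without passing through block codes. On the other side of the same threshold, the queue in Sahai's scheme has a bounded exponential moment, and this gives achievability when punctuation can be sent without error. For channels such as the binary symmetric channel, the gap between Theorems~\ref{thm:main} and~\ref{thm:generic} is not closed here.

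\appendices
\section{Comparing the formulas}

{\em Theorem~\ref{thm:main}(a).} If $0<\rho R<E_{a,s}(R)$, then $E_0(\rho)\ge\rho R$ by (\ref{eq:Eas}). For every $\lambda$ it follows that $E^+(\lambda R)\ge E_0(\rho)-\rho\lambda R\ge(1-\lambda)\rho R$. Hence $E_a(R)\ge\rho R$, and so $E_a(R)\ge E_{a,s}(R)$.

\medskip
{\em Theorem~\ref{thm:main}(b).} Suppose $E_0(\rho)<\rho R$. A supporting line to the concave function $E_0$ at $\rho$ has slope between $0$ and $E_0(\rho)/\rho$. Write this slope as $\lambda R$, with $0\le\lambda<1$. Then
\[
E^+(\lambda R)=E_{sp}(\lambda R)=E_0(\rho)-\rho\lambda R<(1-\lambda)\rho R.
\]
Hence $E_a(R)\le\rho R$, and so $E_a(R)\le E_{a,s}(R)$. For output-symmetric channels the uniform input attains $E_0(\rho)$ at every $\rho$, so $E_0$ is concave.

\medskip
{\em The slopes.} Expanding at the fixed capacity-achieving input gives
\[
C\rho-\tfrac V2\rho^2+o(\rho^2)\le E_0(\rho)\le C\rho.
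\]
The point of (\ref{eq:curve}) with parameter $\rho$ thus has height $C\rho+o(\rho)$ and lies at most $V\rho/2+o(\rho)$ to the left of $C$. Taking the ratio proves Theorem~\ref{thm:main}(c). The same two inequalities hold for $E'(\rho)$ with $V/2$ replaced by $V/2+C^2/E_0(1)$, which gives the slope in Theorem~\ref{thm:generic}.

\end{document}
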